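\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\ind}{\mathbf{1}}

\title{Surfaces of minimal Riesz capacity in $\RR^d$:\\
existence and isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We study the capacity associated with the kernel $|x-y|^{-\alpha}$ in
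$\RR^d$, for $d\geq2$ and $d-2<\alpha<d-1$. Chiarini, Muirhead and Nitzschner
introduced the separating sets of least capacity to describe disconnection in
strongly correlated percolation. They left open whether such sets exist, and
whether they interpolate between the outer boundary of a domain and the
classical minimal surface. We prove that a separating set of least capacity
exists between any two compact sets, and that the interpolation holds for
smooth domains in every dimension. We also prove that the sphere has the least
capacity among the compact sets which enclose a given volume.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and main results}

Let $d\geq2$ and $0<\alpha<d$. The potential and the energy of a positive
measure $\mu$ on $\RR^d$ are
$$U^\mu(x)=\int|x-y|^{-\alpha}\,d\mu(y)\,,\qquad \E(\mu)=\int U^\mu\,d\mu\,.$$
The Riesz capacity of a compact set $S$ is
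$$\capa_\alpha(S)=\big(\inf\{\E(\mu)\mid \mu\text{ probability measure on }S\}
\big)^{-1}\,.$$
A Borel set is polar if all its compact subsets have capacity zero. We denote
by $\fil(S)$ the union of $S$ and of the bounded components of
$\RR^d\setminus S$, and by $|X|$ the Lebesgue measure of a set $X$.

Let $A_1,A_2$ be two non-empty compact subsets of $\RR^d$. A \emph{cutset}
between $A_1$ and $A_2$ is a compact set which meets every continuous path
from $A_1$ to $A_2$. We define
$$\I_\alpha(A_1,A_2)=\inf\{\capa_\alpha(S)\mid S\text{ cutset between }A_1
\text{ and }A_2\}\,,$$
and we call a cutset \emph{minimal} if it attains this infimum.

This problem was introduced by Chiarini, Muirhead and Nitzschner \cite{CMN},
with $A_i=\p D^i$ for two compact sets $D^1\subset D^2$. They consider the
supercritical excursion set of a Gaussian field whose covariance decays like
$|x|^{-\alpha}$. The constant $\I_\alpha$ is the rate that they predict, and
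establish in several cases, for the event that a large dilate of $D^1$ is
disconnected from the outside of the dilate of $D^2$. When $\alpha\leq d-2$, a
set and its filling have the same capacity, and the outer boundary
$\p\fil(D^1)$ is a minimal cutset. When $\alpha=d-1$, the capacity has to be
replaced by the area. The range
$$d-2<\alpha<d-1$$
gives a new, non-local notion of minimal surface. It is expected in
\cite[Section 1.1]{CMN} that minimal cutsets exist in wide generality, and
that they interpolate continuously between the two previous regimes. Our first
result gives existence without any hypothesis on the sets.

\begin{thm}\label{thmexist}
Let $d\geq2$ and $d-2<\alpha<d-1$. There exists a minimal cutset $S$ between
any two non-empty compact subsets $A_1,A_2$ of $\RR^d$. It can be chosen so
that $\RR^d\setminus S$ is the union of two disjoint open sets
$\Omega_1,\Omega_2$ satisfying
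$$\Omega_1\cap A_2=\Omega_2\cap A_1=\varnothing\,,\qquad
S\setminus(A_1\cup A_2)\subset\p\Omega_1\cap\p\Omega_2\,.$$
\end{thm}

If we prescribe the enclosed volume instead of the sets to be separated, we
can identify the minimiser.

\begin{thm}\label{thmiso}
Let $d\geq2$ and $d-2<\alpha<d-1$. Let $S$ be a compact subset of $\RR^d$ with
$|\fil(S)|>0$, and let $B$ be a ball such that $|B|=|\fil(S)|$. Then
$$\capa_\alpha(S)\,\geq\,\capa_\alpha(\p B)\,.$$
Equality holds if and only if $S$ is the union of a sphere and of a polar set.
\end{thm}

Our last result concerns the dependence on $\alpha$. Let $D^1,D^2$ be the
closures of two non-empty bounded open sets with smooth boundaries, with $D^1$
contained in the interior of $D^2$. For a cutset $S$ between $\p D^1$ and
$\p D^2$, let $E(S)$ be the union of $D^1$ and of the components of
$\RR^d\setminus S$ which meet $D^1$. Then
\begin{equation}\label{eqES}
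D^1\subset E(S)\subset D^2\,,\qquad \p E(S)\subset S\,.
\end{equation}
We denote by $\Per(E)$ the perimeter of a Borel set $E$ and by $\omega$ the
volume of the unit ball of $\RR^{d-1}$. We put
$$\gamma=(d-1)\,\omega\,,\qquad
\Per_*=\inf\{\Per(E)\mid D^1\subset E\subset D^2\}\,.$$

\begin{thm}\label{thminterp}
Let $d\geq2$ and $\I_\alpha=\I_\alpha(\p D^1,\p D^2)$. For $d-2<\alpha<d-1$,
let $S_\alpha$ be any minimal cutset between $\p D^1$ and $\p D^2$.
\begin{itemize}
\item[(i)] The map $\alpha\mapsto\I_\alpha$ is continuous on $(d-2,d-1)$.
\item[(ii)] If $d\geq3$ and $\alpha\downarrow d-2$, then
$\I_\alpha\to\capa_{d-2}(D^1)$ and $|E(S_\alpha)\setminus\fil(D^1)|\to0$.
\item[(iii)] We have
$$\lim_{\alpha\uparrow d-1}\frac{\I_\alpha}{d-1-\alpha}=\frac{\Per_*}{\gamma}\,.$$
Every sequence $\alpha_n\uparrow d-1$ has a subsequence along which
$E(S_{\alpha_n})$ converges in $L^1$ to a set $E$ such that
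$D^1\subset E\subset D^2$ and $\Per(E)=\Per_*$.
\end{itemize}
\end{thm}

\begin{rem}
For $d-2<\alpha<d-1$, a minimal cutset was known to exist when $D^1$ is
convex, in which case $\p D^1$ is minimal \cite[Proposition 1.1]{CMN}. The same
proposition gives the limit of $\I_\alpha/(d-1-\alpha)$ when $d=2$, $D^1$ is
connected and $D^2$ contains its convex hull. The constant $\Per_*$ is also
the infimum of the areas of the cutsets (see Section \ref{secupper}), so
$\Per_*/\gamma$ is the constant called $\I_{d-1}$ in \cite{CMN}. For a fixed
regular surface, the limit $\alpha\uparrow d-1$ was studied by Calef and
Hardin \cite{CH}.
\end{rem}

\begin{rem}
Theorem \ref{thmiso} joins two classical inequalities. For $\alpha=d-2>0$, the
inequality is the one of Poincar\'e, Faber and Szeg\H{o} for the Newtonian
capacity \cite{PS}. For a smooth surface, it becomes the isoperimetric
inequality when $\alpha\uparrow d-1$. In between, Betsakos \cite{Be} and
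M\'endez-Hern\'andez \cite{MH} proved that
$\capa_\alpha(\fil(S))\geq\capa_\alpha(\overline B)$. This does not bound
$\capa_\alpha(S)$ from below, because filling a surface can increase its
capacity when $\alpha>d-2$. To our knowledge, Theorem \ref{thmiso} is new for
all the values of $d$ and $\alpha$ that it covers. In Sznitman's work
\cite{Sz}, the Newtonian inequality is the reason why the macroscopic holes of
the Gaussian free field should be round. Theorem \ref{thmiso} solves the
corresponding variational problem for the fields of \cite{CMN} with
$d-2<\alpha<d-1$. We do not prove any probabilistic statement here.
\end{rem}

\begin{rem}
The only regularity that we obtain for a minimal cutset is the one stated in
Theorem \ref{thmexist}. We do not prove that it is smooth, nor that its area
is finite.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Capacity and fractional energy}

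\subsection{Notations}

We denote by $B(x,r)$ the open ball of centre $x$ and radius $r$, and we write
$B_r=B(0,r)$. For $0<\sigma<1$ and $X\subset\RR^d$, we set
$$[f]_{\sigma,X}^2=\iint_{X\times X}\frac{(f(x)-f(y))^2}{|x-y|^{d+2\sigma}}
\,dx\,dy\,.$$
Unless stated otherwise, $d-2<\alpha<d-1$, and $c,C$ are positive constants
depending on $d$ and $\alpha$. We put
$$s=\frac{d-\alpha}{2}\in\Big(\frac12,1\Big)\,,\qquad p=\frac{2d}{\alpha}\,.$$
Let $\HH$ be the space of the functions $f\in L^p(\RR^d)$ such that
$[f]_{s,\RR^d}<\infty$. It is a Hilbert space for the norm
\begin{equation}\label{eqnorm}
\|f\|^2=\iint(f(x)-f(y))^2k(x,y)\,dx\,dy
=b_\alpha\int|\xi|^{2s}|\widehat f(\xi)|^2\,d\xi\,,
\end{equation}
where $k(x,y)=c_\alpha|x-y|^{-d-2s}$. The constants are fixed by the identity
$\|U^\mu\|^2=\E(\mu)$, valid for the measures of finite energy. The function
$\alpha\mapsto b_\alpha$ is positive and continuous on $(0,d)$. We write
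$[f]_X^2=c_\alpha[f]^2_{s,X}$, and we write $\HH_\alpha$ and $\|\cdot\|_\alpha$
when $\alpha$ varies.

\subsection{Classical facts}

We shall use the following results. We refer to \cite{DPV} for fractional
Sobolev spaces, and to \cite{AH,FOT,La} for potential theory.
\begin{itemize}
\item[(F1)] We have $\|f\|_{L^p}\leq C\|f\|$ on $\HH$. If $X$ is a unit cube
or a ball of radius in $[1/2,1]$, then
$\|f\|_{L^p(X)}^2\leq C([f]_X^2+\int_Xf^2)$. A uniformly bounded sequence
$(f_n)$ such that $\sup_n[f_n]_{\sigma,B}<\infty$ for every ball $B$ has a
subsequence which converges almost everywhere.
\item[(F2)] In dimension one, if $1/2<\tau<1$ and $[f]_{\tau,J}<\infty$ for a
bounded interval $J$, then $f$ has a continuous version, and its oscillation
satisfies $(\osc_Jf)^2\leq C(\tau)|J|^{2\tau-1}[f]_{\tau,J}^2$.
\item[(F3)] Outside a polar set, every point is a Lebesgue point of $f\in\HH$.
Pointwise values will always be Lebesgue values, and ``q.e.'' means ``outside
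a polar set''. A sequence which converges in $\HH$ has a subsequence which
converges q.e.
\item[(F4)] For every compact set $S$,
\begin{align*}
\capa_\alpha(S)&=\min\{\|f\|^2\mid f\in\HH,\ f\geq1\text{ q.e.\ on }S\}\\
&=\inf\{\|f\|^2\mid f\in C_c^\infty,\ 0\leq f\leq1,\ f=1\text{ near }S\}\,.
\end{align*}
The minimiser in the first line is unique. It is the potential of the
equilibrium measure of $S$.
\item[(F5)] If $f\in\HH$ and $\langle f,\eta\rangle\geq0$ for all non-negative
$\eta\in C_c^\infty$, there is a positive Radon measure $\mu$ such that
$\langle f,\eta\rangle=\int\eta\,d\mu$ on $C_c^\infty$ and $f=U^\mu$ almost
everywhere. The function $U^\mu$ is lower semicontinuous, and at every point
$x$ it is the limit of its averages over $B(x,r)$ as $r\to0$.
\end{itemize}
For $d\geq3$ and $\alpha=d-2$, the last term of (\ref{eqnorm}) is a multiple
of the Dirichlet integral. It defines the norm of
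$\HH_{d-2}=\{f\in L^p\mid\nabla f\in L^2\}$, for which (F3) and (F4) remain
true. The constant in $\|f\|_{L^p}\leq C\|f\|$ is bounded when $\alpha$ stays
in a compact subset of $(0,d)$.

\subsection{Folding}

We define the folding map $T$ and the class $\F$ by
$$T(t)=1-|t-1|\,,\qquad \F=\{\varphi\in\HH\mid0\leq\varphi\leq2\}\,.$$
For $\varphi\in\F$, the function $T\varphi=T\circ\varphi$ belongs to $\HH$ and
takes its values in $[0,1]$.

\begin{lem}\label{lemfold}
Let $S$ be compact, let $\Omega$ be a union of bounded components of
$\RR^d\setminus S$, and let $\eps>0$. There exists
$\varphi\in\F\cap C_c^\infty$ such that
$$\varphi=1\text{ on }S\,,\quad\varphi\geq1\text{ on }\Omega\,,\quad
\varphi\leq1\text{ outside }\Omega\,,\quad
\|T\varphi\|^2\leq\capa_\alpha(S)+\eps\,.$$
\end{lem}

\begin{proof}
Choose $f$ as in the second line of (F4), with
$\|f\|^2\leq\capa_\alpha(S)+\eps$. Set $\varphi=2-f$ on $\Omega$ and
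$\varphi=f$ elsewhere. This function is smooth because $\p\Omega\subset S$ and
$f=1$ near $S$. Moreover $T\varphi=f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sketch of the proofs}

A sequence of almost minimal cutsets may carry many thin filaments of
negligible capacity, so its Hausdorff limit may have a much larger capacity.
The potentials have a better limit, but they do not record on which side of
the cutset a point lies. We therefore work with the functions $\varphi$ of
Lemma \ref{lemfold}. The side is the sign of $\varphi-1$, and the capacity is
replaced by $\|T\varphi\|^2$. Since $s>1/2$, a function of finite energy cannot
jump over the level $1$ along a typical line. It follows that $\|T\varphi\|$
controls $\|\varphi\|$, and this provides compactness.

For Theorem \ref{thmexist}, we minimise $\|T\varphi\|$ and we show that the two
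sides of the minimiser are open. If one side fills most of a ball, we transfer
a smaller ball entirely to this side. Comparing the energies, we find that the
other side does not reach the centre of the ball. This rules out the
filaments.

For Theorem \ref{thmiso}, we minimise $\|T\varphi\|$ under a volume
constraint. We cut the minimiser by a hyperplane which bisects the volume, and
we reflect each half. Since $s<1$, this strictly lowers the average energy
unless $T\varphi$ is symmetric. Hence $T\varphi$ is radial.

The first two parts of Theorem \ref{thminterp} come from the same compactness.
For the third part, we project the Lebesgue measure on the cutset along short
parallel segments, in each ball of a covering of the limiting surface.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unfolding and compactness}

Let $X$ be a ball or $\RR^d$. Polar coordinates give
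\begin{equation}\label{eqlines}
[f]_{\sigma,X}^2=\frac12\int_{S^{d-1}}d\theta\int_{\theta^\perp}dz\;
[f]^2_{\sigma,X\cap(z+\RR\theta)}\,,
\end{equation}
where the seminorm on the right is the one-dimensional one. We say that $f$ is
\emph{continuous on lines} if its restriction to almost every line has a
continuous version. By (\ref{eqlines}) and (F2), this is the case if, for some
$\sigma>1/2$, $[f]_{\sigma,B}$ is finite for every ball $B$. In particular it
is the case for $f\in\HH$.

The proof of the next lemma is the oscillation argument used by Mironescu and
Van Schaftingen \cite{MVS} to lift fractional Sobolev maps.

\begin{lem}\label{lemunfold}
Let $1/2<\sigma<1$ and let $X$ be a ball or $\RR^d$. If $w$ is continuous on
lines, then
$$[w]_{\sigma,X}\leq C(\sigma)\,[\,|w|\,]_{\sigma,X}\,.$$
\end{lem}

\begin{proof}
By (\ref{eqlines}), it is enough to treat a continuous function $w$ on an
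interval. Put $v=|w|$ and fix $\tau\in(1/2,\sigma)$. Let $x<y$. If $w(x)$ and
$w(y)$ have opposite signs, then $v$ vanishes somewhere in $[x,y]$. Hence
$|w(x)-w(y)|\leq2\osc_{[x,y]}v$ in all cases, and (F2) yields
$$\frac{(w(x)-w(y))^2}{(y-x)^{1+2\sigma}}\leq
\frac{C}{(y-x)^{2+2(\sigma-\tau)}}
\iint_{x<a<b<y}\frac{(v(a)-v(b))^2}{(b-a)^{1+2\tau}}\,da\,db\,.$$
We integrate in $x$ and $y$. For fixed $a<b$, the integral of
$(y-x)^{-2-2(\sigma-\tau)}$ over $x<a$ and $y>b$ is at most
$C(b-a)^{-2(\sigma-\tau)}$, and the result follows.
\end{proof}

\begin{lem}\label{lemcompact}
We have $\|\varphi\|\leq C\|T\varphi\|$ for $\varphi\in\F$. Let $(\varphi_n)$
be a sequence in $\F$ with $\|T\varphi_n\|$ bounded. A subsequence converges,
weakly and almost everywhere, to some $\varphi\in\F$, and along it
$\|T\varphi\|\leq\liminf\|T\varphi_n\|$. If $\varphi_n\geq1$ (respectively
$\varphi_n\leq1$) q.e.\ on a fixed set for every $n$, the same is true of
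$\varphi$.
\end{lem}

\begin{proof}
The inequality is Lemma \ref{lemunfold} for $w=\varphi-1$. The subsequence is
given by (F1), and the bound on $\|T\varphi\|$ by Fatou's lemma. The last
conditions define convex subsets of $\HH$. They are closed by (F3), hence
weakly closed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of a minimal cutset}

We fix $A_1$ and $A_2$, and we define
$$\A=\{\varphi\in\F\mid\varphi\geq1\text{ q.e.\ on }A_1\,,\
\varphi\leq1\text{ q.e.\ on }A_2\}\,.$$
This class contains every $f\in C_c^\infty$ with $0\leq f\leq1$ and $f=1$ on
$A_1$. By Lemma \ref{lemcompact}, the map $\varphi\mapsto\|T\varphi\|$ has a
minimiser in $\A$. Throughout this section $\varphi$ is such a minimiser, and
$$u=T\varphi\,,\qquad w=\varphi-1\,,\qquad\text{so that}\quad|w|=1-u\leq1\,.$$

\subsection{Pointwise values of the minimiser}

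\begin{lem}\label{lempoint}
The function $u$ is the potential of a positive measure $\mu$. Every point of
$\RR^d$ is a Lebesgue point of $w$, and $|w|=1-U^\mu$ everywhere.
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty$ be non-negative and let $t>0$. The function
$\varphi_t=1+\operatorname{sign}(w)(|w|-t\eta)_+$ belongs to $\A$, and
$T\varphi_t=\min(u+t\eta,1)$. A truncation does not increase the norm, so
$\|u\|\leq\|u+t\eta\|$. Therefore $\langle u,\eta\rangle\geq0$, and by (F5) we
may take $u=U^\mu$. This function is lower semicontinuous and it is everywhere
the limit of its averages. Thus $0\leq u\leq1$ everywhere, and every point is
a Lebesgue point of $u$.

Fix $x\in\RR^d$. We write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction
of $\mu$ to $B(x,2r)$. Since $U^\mu\leq1$, we have, as $r\to0$,
$$\|U^{\mu_1}\|^2=\E(\mu_1)\leq\mu(B(x,2r))
\leq(2r)^\alpha\int_{B(x,2r)}|x-y|^{-\alpha}d\mu(y)=o(r^\alpha)\,.$$
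By dominated convergence,
$$r\sup_{B(x,r)}|\nabla U^{\mu_2}|\leq
C\int_{|x-y|\geq2r}\frac r{|x-y|}\,|x-y|^{-\alpha}d\mu(y)=o(1)\,,$$
whence $[U^{\mu_2}]^2_{B(x,r)}=o(r^{-2})\,r^{d+2-2s}=o(r^\alpha)$. It follows
that $[u]^2_{B(x,r)}=o(r^\alpha)$. Let $w_r$ be the average of $w$ over
$B(x,r)$. Lemma \ref{lemunfold} gives
$$r^{-d}\int_{B(x,r)}(w-w_r)^2\leq Cr^{-\alpha}[w]^2_{B(x,r)}
\leq Cr^{-\alpha}[u]^2_{B(x,r)}\longrightarrow0\,.$$
As $x$ is a Lebesgue point of $|w|=1-u$, this implies that $|w_r|\to1-u(x)$.
The map $r\mapsto w_r$ is continuous, so $w_r$ itself converges. Thus $x$ is a
Lebesgue point of $w$.
\end{proof}

\subsection{Removing one side from a ball}

We now show that a side which is rare in a ball is absent near its centre.
Once the competitor is chosen, the argument is De Giorgi's iteration combined
with hole filling, as in the theory of quasi-minima (see \cite{Gi}, and
\cite{Co} for non-local energies).

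\begin{lem}\label{lemsurgery}
For every $m\in(0,1]$ there exists $\eps=\eps(d,\alpha,m)>0$ with the
following property. If $B(x_0,r)\cap A_2=\varnothing$ and
$$|\{w<m/2\}\cap B(x_0,r)|\leq\eps r^d\,,$$
then $w\geq m/4$ on $B(x_0,r/2)$. The same holds with $-w$ and $A_1$ in place
of $w$ and $A_2$.
\end{lem}

\begin{proof}
The two statements have the same proof, and we give the first one. After a
translation and a dilation, the ball is $B_1$. In this proof the constants may
depend on $m$. Let $t\in[m/4,m/2]$ and $1/2\leq\rho<\rho'\leq1$. We put
$$g=t-\med(-t,w,t)\,,\qquad F(\rho)=[g]^2_{B_\rho}\,,\qquad
a(t,\rho)=|\{w<t\}\cap B_\rho|\,,$$
where $\med$ is the median of three numbers. The function $g$ takes its values
in $[0,1]$ and vanishes on $\{w\geq t\}$. Let $\rho''=(\rho+\rho')/2$. Let
$\psi:\RR^d\to[-1,1]$ be equal to $1$ on $B_\rho$ and to $-1$ outside
$B_{\rho''}$, with Lipschitz constant $4/(\rho'-\rho)$. Our competitor is
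$$\widetilde w=\med\big(w,\ \psi,\ \max(|w|,t)\big)\,.$$
It satisfies $w\leq\widetilde w\leq1$. It is equal to $\max(|w|,t)$ on
$B_\rho$, and to $w$ outside $\{w<t\}\cap B_{\rho''}$. The median is
$1$-Lipschitz for the supremum norm, so
\begin{equation}\label{eqmed}
(\widetilde w(x)-\widetilde w(y))^2\leq(w(x)-w(y))^2+(\psi(x)-\psi(y))^2\,.
\end{equation}
Hence $1+\widetilde w\in\A$, and the minimality of $\varphi$ reads
\begin{equation}\label{eqminim}
\iint\Delta(x,y)\,k(x,y)\,dx\,dy\geq0\,,
\end{equation}
where
$$\Delta(x,y)=(|\widetilde w(x)|-|\widetilde w(y)|)^2-(|w(x)|-|w(y)|)^2\,.$$
We split this integral into three parts.

\smallskip\noindent\emph{Both points are in $B_\rho$.}
We have $|w|=\max(|w|,t)+\min(|w|,t)-t$, and the first two terms are
non-decreasing functions of $|w|$. Therefore
$$\Delta(x,y)\leq-\big(\min(|w(x)|,t)-\min(|w(y)|,t)\big)^2\,.$$
Now $\min(|w|,t)=|t-g|$. By Lemma \ref{lemunfold} applied to $t-g$, this part
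is at most $-cF(\rho)$.

\smallskip\noindent\emph{Both points are in $B_{\rho'}$, but not both in
$B_\rho$.}
If $w(x)w(y)\geq0$, then $|w(x)-w(y)|=\big||w(x)|-|w(y)|\big|$. If
$w(x)w(y)<0$, we use $|w|\leq\min(|w|,t)/t$ to get
$|w(x)-w(y)|\leq|g(x)-g(y)|/t$. In both cases (\ref{eqmed}) gives
$$\Delta(x,y)\leq t^{-2}(g(x)-g(y))^2+(\psi(x)-\psi(y))^2\,.$$
Besides, $\Delta(x,y)=0$ unless $w(x)<t$ or $w(y)<t$. Since $s<1$, this part is
at most
$$t^{-2}\big(F(\rho')-F(\rho)\big)+C(\rho'-\rho)^{-2}a(t,\rho')\,.$$

\smallskip\noindent\emph{One point is outside $B_{\rho'}$.}
Here $\Delta\leq1$, and $\Delta=0$ unless the other point belongs to
$\{w<t\}\cap B_{\rho''}$. This part is at most
$C(\rho'-\rho)^{-2s}a(t,\rho')$.

\smallskip
We insert these three bounds in (\ref{eqminim}), and we use $t\geq m/4$. We
obtain a constant $\theta<1$, depending on $d,\alpha,m$, such that
$$F(\rho)\leq\theta F(\rho')+C(\rho'-\rho)^{-2}a(t,\rho')\,.$$
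Choose $\lambda\in(\sqrt\theta,1)$ and iterate this inequality along the radii
$\rho'-\lambda^i(\rho'-\rho)$, $i\geq0$. As $F$ is bounded and
$\sum_i(\theta/\lambda^2)^i$ is finite, we get
$$F(\rho)\leq C(\rho'-\rho)^{-2}a(t,\rho')\,.$$
For $0<t'<t$ we have $g\geq t-t'$ on $\{w<t'\}$. Since $2/p=\alpha/d$, (F1)
yields
$$(t-t')^2a(t',\rho)^{\alpha/d}\leq C\big(F(\rho)+a(t,\rho)\big)
\leq C(\rho'-\rho)^{-2}a(t,\rho')\,.$$
We take $t_j=m(1+2^{-j})/4$, $\rho_j=(1+2^{-j})/2$ and $a_j=a(t_j,\rho_j)$.
Then $a_{j+1}\leq(C\,16^ja_j)^{d/\alpha}$. The exponent $d/\alpha$ is larger
than $1$. If $a_0$ is small enough, it follows by induction that
$a_j\leq a_0\,16^{-jd/(d-\alpha)}$. Thus $w\geq m/4$ almost everywhere on
$B_{1/2}$, and so everywhere on $B_{1/2}$ by Lemma \ref{lempoint}.
\end{proof}

\subsection{Definition of the cutset}

We define
$$\Omega_1=\{w>0\}\setminus A_2\,,\qquad\Omega_2=\{w<0\}\setminus A_1\,,\qquad
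S=\RR^d\setminus(\Omega_1\cup\Omega_2)\,.$$

\begin{prop}\label{propcut}
The sets $\Omega_1,\Omega_2$ are open, and $S$ is a cutset between $A_1$ and
$A_2$. Moreover
$$\capa_\alpha(S)\leq\min_{\phi\in\A}\|T\phi\|^2\,,\qquad
S\setminus(A_1\cup A_2)\subset\p\Omega_1\cap\p\Omega_2\,.$$
\end{prop}

\begin{proof}
Let $x\in\Omega_1$. It is a Lebesgue point of $w$, so Lemma \ref{lemsurgery}
applies with $m=w(x)$ to the small balls centred at $x$. Hence $\Omega_1$ is
open, and so is $\Omega_2$. Since $\varphi\in L^p$, the set $\{w>-1/2\}$ has
finite measure. Lemma \ref{lemsurgery}, applied to $-w$ with $m=r=1$, shows
that $w(x)\leq-1/4$ when $|x|$ is large. Therefore $S$ is compact.

A path which avoids $S$ is contained in $\Omega_1$ or in $\Omega_2$, so it
misses $A_2$ or $A_1$. Thus $S$ is a cutset. We have
$$S=\{w=0\}\cup(A_2\cap\{w>0\})\cup(A_1\cap\{w<0\})\,,$$
and the last two sets are polar because $\varphi\in\A$. Hence $u=1$ q.e.\ on
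$S$, and $\capa_\alpha(S)\leq\|u\|^2$ by (F4).

Finally, let $x\in S\setminus(A_1\cup A_2)$. Then $u(x)=1$, and in particular
$\mu\neq0$. Suppose that a ball $B$ centred at $x$ misses
$A_1\cup A_2\cup\Omega_2$, so that $w\geq0$ on $B$. For $t>0$ and a
non-negative $\eta\in C_c^\infty(B)$, the function $\min(\varphi+t\eta,2)$
belongs to $\A$, and its image under $T$ is $(u-t\eta)_+$. Hence
$\|u\|\leq\|u-t\eta\|$, which forces $\mu(B)=0$. On $B$, the Laplacian of $u$
is then
\begin{equation}\label{eqlap}
\alpha(\alpha+2-d)\int|\cdot-\,y|^{-\alpha-2}\,d\mu(y)>0\,.
\end{equation}
This is impossible, because $u$ has a maximum at $x$. Thus $x\in\p\Omega_2$.
The same argument with $\max(\varphi-t\eta,0)$ gives $x\in\p\Omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}]
Let $(S_n)$ be cutsets whose capacities tend to $\I_\alpha(A_1,A_2)$. The
unbounded component of $\RR^d\setminus S_n$ cannot meet both $A_1$ and $A_2$.
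After passing to a subsequence and possibly exchanging the two sets, we may
assume that it misses $A_1$ for every $n$. We apply Lemma \ref{lemfold} to
$S_n$, with $\Omega$ the union of the components which meet $A_1$. The
resulting functions belong to $\A$, so
$\min_\A\|T\phi\|^2\leq\I_\alpha(A_1,A_2)$. The cutset of Proposition
\ref{propcut} is therefore minimal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces enclosing a given volume}

For $\varphi\in\F$ we put $V(\varphi)=|\{\varphi\geq1\}|$, and we define
\begin{equation}\label{eqkappa}
\kappa=\inf\{\|T\varphi\|^2\mid\varphi\in\F,\ V(\varphi)\geq1\}\,.
\end{equation}
This constant is positive by (F1) and Lemma \ref{lemcompact}. A dilation of
ratio $\lambda$ multiplies $\|\cdot\|^2$ by $\lambda^\alpha$, so
\begin{equation}\label{eqscale}
\|T\varphi\|^2\geq\kappa\,V(\varphi)^{\alpha/d}\qquad\text{for all }
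\varphi\in\F\,.
\end{equation}
Lemma \ref{lemfold}, with $\Omega=\fil(S)\setminus S$, then gives
\begin{equation}\label{eqrelax}
\capa_\alpha(S)\geq\kappa\,|\fil(S)|^{\alpha/d}\qquad
\text{for every compact set }S\,.
\end{equation}
It remains to compute $\kappa$.

\subsection{Existence of a minimiser}

We follow the concentration-compactness scheme of Lions \cite{Li}.

\begin{lem}\label{lemcc}
The infimum (\ref{eqkappa}) is attained.
\end{lem}

\begin{proof}
Let $(\varphi_n)$ be a minimising sequence, dilated so that $V(\varphi_n)=1$,
and let $u_n=T\varphi_n$. By Lemma \ref{lemcompact}, $(\varphi_n)$ is bounded
in $\HH$, hence in $L^p$. The functions $g_n=(2\varphi_n-1)_+$ are thus bounded
in $\HH$ and in $L^2$. We tile $\RR^d$ by unit cubes $Q$ and we set
$m_Q=|\{\varphi_n\geq1\}\cap Q|$. By (F1),
$$\sum_Qm_Q^{\alpha/d}\leq\sum_Q\|g_n\|^2_{L^p(Q)}
\leq C\Big(\|g_n\|^2+\int g_n^2\Big)\leq C\,.$$
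Since $\sum_Qm_Q=1$, some cube has $m_Q\geq c$. After translating $\varphi_n$,
we may assume that this cube contains the origin. We extract a subsequence
along which
\begin{itemize}
\item $\varphi_n$ converges almost everywhere to some $\varphi\in\F$;
\item $|\{\varphi_n\geq1\}\cap B_R|$ converges to some $m_R$, for every
integer $R\geq1$;
\item the measures
$e_n(dx)=\big(\int(\varphi_n(x)-\varphi_n(y))^2k(x,y)\,dy\big)dx$ converge
vaguely to a finite measure $e$.
\end{itemize}
Let $u=T\varphi$ and $m=\sup_Rm_R\in(0,1]$. The reverse Fatou lemma on $B_R$
gives $V(\varphi)\geq m_R$, so $V(\varphi)\geq m$ and
\begin{equation}\label{eqnear}
\|u\|^2\geq\kappa\,m^{\alpha/d}\,.
\end{equation}

We next estimate the energy which escapes to infinity. Let
$\chi(x)=\med(0,|x|/R-1,1)$. Then $\chi\varphi_n\in\F$ and
$\liminf_nV(\chi\varphi_n)\geq1-m$. We have
$$|T(\chi\varphi_n)(x)-T(\chi\varphi_n)(y)|\leq
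|T(\chi(x)\varphi_n(x))-T(\chi(x)\varphi_n(y))|
+\varphi_n(y)|\chi(x)-\chi(y)|\,.$$
The first term on the right vanishes if $|x|<R$. It is at most
$|\varphi_n(x)-\varphi_n(y)|$ if $x$ belongs to $K_R=\{R\leq|x|\leq2R\}$, and
it equals $|u_n(x)-u_n(y)|$ if $|x|>2R$. Minkowski's inequality gives
$$\|T(\chi\varphi_n)\|\leq
\Big(e_n(K_R)+\int_{|x|>2R}\int(u_n(x)-u_n(y))^2k\,dy\,dx\Big)^{1/2}
+\Big(\int\varphi_n^2G_R\Big)^{1/2},$$
where $G_R(y)=\int(\chi(x)-\chi(y))^2k(x,y)\,dx=R^{-2s}G_1(y/R)$ and
$G_1\in L^1\cap L^\infty$. We let $n\to\infty$. We use (\ref{eqscale}) on the
left, and Fatou's lemma on $B_{2R}\times\RR^d$ and dominated convergence on the
right. This yields
$$\big(\kappa(1-m)^{\alpha/d}\big)^{1/2}\leq
\Big(e(K_R)+\kappa-\int_{B_{2R}}\int(u(x)-u(y))^2k\,dy\,dx\Big)^{1/2}
+\Big(\int\varphi^2G_R\Big)^{1/2}.$$
Now we let $R\to\infty$. We have $e(K_R)\to0$. The functions $G_R$ are bounded
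in $L^{d/(2s)}$ and tend uniformly to $0$, so they tend weakly to $0$ in this
space. As $\varphi^2$ belongs to the dual space $L^{d/\alpha}$, the last term
disappears. Thus $\kappa(1-m)^{\alpha/d}\leq\kappa-\|u\|^2$. Together with
(\ref{eqnear}), this gives $m^{\alpha/d}+(1-m)^{\alpha/d}\leq1$. Since $m>0$
and $\alpha<d$, we must have $m=1$. Then $V(\varphi)\geq1$ and
$\|u\|^2\leq\kappa$.
\end{proof}

\subsection{Reflections}

We use the method of Lopes \cite{Lo} to prove the symmetry of the minimisers.
Its extension to fractional energies, and the next inequality, are due to
Lopes and Mari\c{s} \cite{LM}. We include a short proof. Given a hyperplane
$H$, we denote by $f^+$ and $f^-$ the two functions which are symmetric with
respect to $H$ and agree with $f$ on one side of $H$.

\begin{lem}\label{lemrefl}
If $f\in\HH$, then $f^\pm\in\HH$ and $\|f^+\|^2+\|f^-\|^2\leq2\|f\|^2$. If
equality holds, then $f$ is symmetric with respect to $H$.
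\end{lem}

\begin{proof}
If $x,y$ are on the same side of $H$, reflecting one of them increases their
distance. Hence $\|f^\pm\|^2\leq4\|f\|^2$ and $f^\pm\in\HH$. By the extension
theorem of Caffarelli and Silvestre \cite{CS}, $\|f\|^2$ is a constant multiple
of the minimum of
$$J(F)=\int_{\RR^d\times(0,\infty)}t^{1-2s}\,|\nabla F(x,t)|^2\,dx\,dt$$
over the functions $F$ with trace $f$ on $\{t=0\}$. A minimiser solves
$\operatorname{div}(t^{1-2s}\nabla F)=0$, so it is real analytic on $\{t>0\}$.
Let $F$ be the minimiser for $f$, and let $F^\pm$ be obtained from it by
reflection in $H\times(0,\infty)$. They have traces $f^\pm$, and
$J(F^+)+J(F^-)=2J(F)$. This proves the inequality. In case of equality, $F^+$
is a minimiser for $f^+$. It is then analytic and agrees with $F$ on an open
set, so $F^+=F$ and $f^+=f$.
\end{proof}

\begin{lem}\label{lemsphere}
Let $\varphi$ be a minimiser of (\ref{eqkappa}). There is a ball $B$ such that
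$|B|\geq1$ and $T\varphi=1$ on $\p B$.
\end{lem}

\begin{proof}
Let $u=T\varphi$. In every direction there is a hyperplane $H$ which bisects
the volume of $\{\varphi\geq1\}$. For this hyperplane, $\varphi^\pm\in\F$,
$V(\varphi^\pm)=V(\varphi)$ and $T\varphi^\pm=u^\pm$. Hence
$\|u^\pm\|\geq\|u\|$, and by Lemma \ref{lemrefl} the function $u$ is symmetric
with respect to $H$.

We place the origin at the intersection of $d$ mutually orthogonal bisecting
hyperplanes. Then $u$ is even. If $u$ is symmetric with respect to $H$, it is
also symmetric with respect to $-H$. If these two hyperplanes were distinct,
$u$ would be periodic, which is impossible for a non-zero function in $L^p$.
Thus every bisecting hyperplane contains the origin, and $u$ is radial.

The function $u$ is radial and continuous on lines. Using lines which pass
arbitrarily close to the origin, we see that it has a continuous version on
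$\RR^d\setminus\{0\}$. If $u=1$ on $\p B_r$, then
$\kappa\geq\capa_\alpha(\p B_r)=r^\alpha\capa_\alpha(\p B_1)$ by (F4). The
sphere has positive capacity because $\alpha<d-1$, so these radii $r$ are
bounded. Let $\rho$ be the largest of them, or $0$ if there is none.

On almost every line $L$, the function $\varphi$ is continuous and belongs to
$L^p(L)$. Each component of $L\setminus\{|x|\leq\rho\}$ is unbounded, and on
it $u<1$, so that $\varphi\neq1$. By continuity and integrability,
$\varphi<1$ on these components. We conclude that $\varphi<1$ almost everywhere
outside $B_\rho$, so $|B_\rho|\geq V(\varphi)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmiso}]
By Lemmas \ref{lemcc} and \ref{lemsphere} and by (F4), $\kappa$ is at least the
capacity of the sphere which encloses a unit volume. By (\ref{eqrelax}) it is
equal to this capacity, and (\ref{eqrelax}) is then the desired inequality.
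Adding a polar set to a sphere does not change the capacity and does not
decrease the enclosed volume, so it preserves the equality.

Suppose conversely that $|\fil(S)|=1$ and $\capa_\alpha(S)=\kappa$. Lemmas
\ref{lemfold} and \ref{lemcompact} provide a minimiser $\varphi$ of
(\ref{eqkappa}) such that $\varphi=1$ q.e.\ on $S$. Let $\Sigma=\p B$ be the
sphere given by Lemma \ref{lemsphere}. The function $u=T\varphi$ equals $1$ on
$\Sigma$, and $\|u\|^2=\kappa\leq\capa_\alpha(\Sigma)$. By (F4), $u$ is the
equilibrium potential of $\Sigma$, that is, the potential of a uniform measure
on $\Sigma$. It is strictly subharmonic outside $\Sigma$, as in (\ref{eqlap}),
so it cannot reach its maximum $1$ there. Since $u=1$ q.e.\ on $S$, the set
$S\setminus\Sigma$ is polar.

It remains to see that $\Sigma\subset S$. Otherwise the open set
$\RR^d\setminus(S\cap\Sigma)$ is connected. Since $\alpha<d-1$, Frostman's
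lemma gives $\Ha^{d-1}(S\setminus\Sigma)=0$. A relatively closed set of zero
$\Ha^{d-1}$ measure does not disconnect a connected open set. Hence
$\RR^d\setminus S$ is connected and $|\fil(S)|=|S|=0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuity in the exponent}

We prove parts (i) and (ii) of Theorem \ref{thminterp}. Let
$\alpha\in[d-2,d-1)$ be positive, and let $(\alpha_n)$ be a sequence in
$(d-2,d-1)$ which tends to $\alpha$. If $\alpha=d-2$, the symbol $\I_\alpha$
stands in this section for $\capa_{d-2}(D^1)$, which is the capacity of the
cutset $D^1$.

Let $\eps>0$. By (F4), there is a function $f\in C_c^\infty$, equal to $1$ near
a cutset, such that $\|f\|_\alpha^2\leq\I_\alpha+\eps$. We have
$\I_{\alpha_n}\leq\|f\|^2_{\alpha_n}$, and $\|f\|_{\alpha_n}\to\|f\|_\alpha$ by
(\ref{eqnorm}). Thus
\begin{equation}\label{equsc}
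\limsup_n\I_{\alpha_n}\leq\I_\alpha\,.
\end{equation}

For the remaining assertions, it is enough to argue along a subsequence of an
arbitrary subsequence. Lemma \ref{lemfold} gives smooth functions $\varphi_n$
with values in $[0,2]$ such that
$$\varphi_n\geq1\text{ on }E(S_{\alpha_n})\,,\qquad
\varphi_n\leq1\text{ outside }D^2\,,\qquad
\|u_n\|^2_{\alpha_n}\leq\I_{\alpha_n}+1/n\,,$$
where $u_n=T\varphi_n$. Fix $\sigma\in(1/2,s)$, and split $\widehat{u_n}$ at
$|\xi|=1$. By (\ref{eqnorm}) and the Cauchy--Schwarz inequality, the low
frequency part of $u_n$ has a uniformly bounded gradient. The high frequency
part has a bounded seminorm $[\,\cdot\,]_{\sigma,\RR^d}$. Therefore
$[u_n]_{\sigma,B}$ is bounded for every ball $B$, and so is
$[\varphi_n]_{\sigma,B}$ by Lemma \ref{lemunfold}. Along a subsequence,
$\varphi_n$ converges almost everywhere to a function $\varphi$ such that
$[\varphi]_{\sigma,B}<\infty$ for every ball. In particular $\varphi$ is
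continuous on lines.

Let $u=T\varphi$. The Sobolev inequality and Fatou's lemma give $u\in L^p$.
Since $\varphi=u$ outside $D^2$, we also have $\varphi\in L^p$. The functions
$|\xi|^{(d-\alpha_n)/2}\widehat{u_n}$ are bounded in $L^2$, and they converge
to $|\xi|^s\widehat u$ as distributions on $\RR^d\setminus\{0\}$. It follows
that $u\in\HH_\alpha$ and
\begin{equation}\label{eqlsc}
\|u\|_\alpha^2\leq\liminf_n\I_{\alpha_n}\,.
\end{equation}
Moreover $\varphi\geq1$ almost everywhere on $D^1$ and $\varphi\leq1$ almost
everywhere outside $D^2$. The boundaries being smooth, these inequalities hold
at all the Lebesgue points of $\varphi$ in $D^1$ and in $\p D^2$, respectively.

Suppose that $\alpha>d-2$. Lemma \ref{lemunfold} shows that
$\varphi\in\HH_\alpha$, so $\varphi$ belongs to the class $\A$ associated with
$\p D^1$ and $\p D^2$. Proposition \ref{propcut} gives
$\I_\alpha\leq\|u\|^2_\alpha$. With (\ref{equsc}) and (\ref{eqlsc}), this
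proves (i).

Suppose that $\alpha=d-2$. On almost every line, $\varphi$ is continuous and
$u=1-|\varphi-1|$ is absolutely continuous. Splitting an interval $[a,b]$ of
this line at a zero of $\varphi-1$, if there is one, we get
$|\varphi(b)-\varphi(a)|\leq\int_a^b|u'|$. Hence $\varphi\in\HH_{d-2}$ and
$\|\varphi\|\leq\|u\|$. By (F4), (\ref{eqlsc}) and (\ref{equsc}),
$$\capa_{d-2}(D^1)\leq\|\varphi\|^2\leq\liminf_n\I_{\alpha_n}
\leq\limsup_n\I_{\alpha_n}\leq\capa_{d-2}(D^1)\,.$$
This gives the limit of $\I_{\alpha_n}$. It also shows that $\varphi$ is the
Newtonian equilibrium potential of $D^1$, which is smaller than $1$ outside
$\fil(D^1)$. Since $\varphi_n\geq1$ on $E(S_{\alpha_n})\subset D^2$, dominated
convergence yields $|E(S_{\alpha_n})\setminus\fil(D^1)|\to0$. This proves (ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence towards a surface of least area}

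We prove part (iii) of Theorem \ref{thminterp}. We write $\delta=d-1-\alpha$.
In this section the constants do not depend on $\alpha$. We shall use the
formula
\begin{equation}\label{eqpot}
U^\nu(y)=\alpha\int_0^\infty r^{-\alpha-1}\,\nu(B(y,r))\,dr\,.
\end{equation}

\subsection{Upper bound}\label{secupper}

Let $\eps>0$, and let $E$ satisfy $D^1\subset E\subset D^2$ and
$\Per(E)<\Per_*+\eps$. We move $E$ for a short time along a smooth vector field
which points out of $D^1$ on $\p D^1$ and into $D^2$ on $\p D^2$. The new set
contains a neighbourhood of $D^1$, its closure lies in the interior of $D^2$,
and its perimeter is still less than $\Per_*+\eps$. Mollifying its indicator,
we obtain $g\in C_c^\infty$ with $g=1$ on $D^1$, $g=0$ on $\p D^2$ and
$\int|\nabla g|<\Per_*+\eps$. By the coarea formula and Sard's theorem, some
level set $\Sigma=\{g=t\}$ with $0<t<1$ is a smooth compact hypersurface of
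area less than $\Per_*+\eps$. It is a cutset. Since
$\Per(E(S))\leq\Ha^{d-1}(S)$ for every cutset $S$ by (\ref{eqES}), we see in
passing that $\Per_*$ is the infimum of the areas of the cutsets.

Let $\nu$ be the area measure of $\Sigma$. Uniformly for $y\in\Sigma$ and
$r\leq1$, we have $\nu(B(y,r))=\omega r^{d-1}(1+O(r))$. By (\ref{eqpot}),
$U^\nu=\gamma/\delta+O(1)$ uniformly on $\Sigma$. Applying (F4) to a multiple
of $U^\nu$, we get
$$\I_\alpha\leq\capa_\alpha(\Sigma)\leq
\frac{\E(\nu)}{(\inf_\Sigma U^\nu)^2}
=\frac\delta\gamma\,\Ha^{d-1}(\Sigma)\,(1+O(\delta))\,.$$
Therefore
\begin{equation}\label{equpper}
\limsup_{\alpha\uparrow d-1}\frac{\gamma\,\I_\alpha}{\delta}\leq\Per_*\,.
\end{equation}

\subsection{Projection along segments and compactness}

Let $K\geq1$ and let $\nu$ be a measure on a compact set $S$ such that
\begin{equation}\label{eqdens}
\nu(S)\leq K\,,\qquad\nu(B(y,r))\leq\omega r^{d-1}(1+Kr)\quad
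\text{for all }y\in\RR^d\text{ and }r\leq1/K\,.
\end{equation}
By (\ref{eqpot}), $U^\nu\leq\gamma/\delta+C(K)$ everywhere. The definition of
the capacity then gives
\begin{equation}\label{eqmass}
\nu(S)\leq\Big(\frac\gamma\delta+C(K)\Big)\capa_\alpha(S)\,.
\end{equation}

Such measures can be built as follows. Let $z\neq0$, and let $X$ be a Borel set
such that the segment $[x,x+z]$ meets $S$ for every $x\in X$. We send $x\in X$
to the first point of $S$ on this segment. Let $\nu_{X,z}$ be the image of the
Lebesgue measure on $X$ under this map, divided by $|z|$. The points sent into
a ball of radius $r$ lie in a cylinder of radius $r$ and length $|z|+2r$. Hence
\begin{equation}\label{eqproj}
\nu_{X,z}(S)=\frac{|X|}{|z|}\,,\qquad
\nu_{X,z}(B(y,r))\leq\omega r^{d-1}\Big(1+\frac{2r}{|z|}\Big)\,.
\end{equation}

Let now $\alpha_n\uparrow d-1$. We write $\delta_n=d-1-\alpha_n$,
$S_n=S_{\alpha_n}$ and $E_n=E(S_n)$. By (\ref{eqES}), a segment with exactly
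one endpoint in $E_n$ meets $S_n$. For a fixed $z$, we can thus take
$X=E_n\triangle(E_n-z)$, whose measure is at most $2|D^2|$. From
(\ref{eqproj}), (\ref{eqmass}) and (\ref{equpper}) we deduce that
\begin{equation}\label{eqtrans}
\limsup_n|E_n\triangle(E_n-z)|\leq\Per_*\,|z|\qquad\text{for every }
z\in\RR^d\,.
\end{equation}
Let $\eta_\eps$ be a mollifier supported in $B_\eps$. By (\ref{eqtrans}) and
the reverse Fatou lemma,
$$\limsup_n\|\ind_{E_n}-\ind_{E_n}*\eta_\eps\|_{L^1}\leq\Per_*\,\eps\,.$$
For a fixed $\eps$, the sequence $(\ind_{E_n}*\eta_\eps)$ is relatively compact
in $L^1$. It follows that $(\ind_{E_n})$ is totally bounded. We pass to a
subsequence along which $E_n$ converges in $L^1$ to a set $E$, which we can
choose between $D^1$ and $D^2$. By (\ref{eqtrans}),
$|E\triangle(E-z)|\leq\Per_*|z|$ for all $z$, so $E$ has finite perimeter.

\subsection{Covering by balls and lower bound}

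For a ball $B$ of centre $x$ and a unit vector $v$, we put
$B^-=\{y\in B\mid(y-x)\cdot v\leq0\}$. We need the following consequence of the
Vitali covering theorem. It is the case of a constant weight in
\cite[Lemma 14.6]{Ce}; see also Cerf and Th\'eret \cite[Lemma 1]{CT}.

\begin{lem}\label{lemcover}
Let $E$ be a bounded set of finite perimeter and let $\eps\in(0,1)$. There are
finitely many disjoint closed balls $B_i$, of centres $x_i$ and radii $r_i$,
and unit vectors $v_i$, such that
$$|(E\cap B_i)\triangle B_i^-|\leq\eps^2r_i^d\quad\text{for every }i\,,\qquad
\sum_i\omega r_i^{d-1}\geq\Per(E)-\eps\,.$$
\end{lem}

We apply it to our limit $E$, with $\eps$ small. Let $z_i=\eps r_iv_i$ and
$$Z_i=\{x_i+y-tz_i\mid y\perp v_i,\ |y|^2<(1-\eps^2)r_i^2,\ 0<t<1\}\,.$$
The cylinder $Z_i$ is contained in $B_i^-$, and $Z_i+z_i$ is contained in
$B_i\setminus B_i^-$. We define
$$X_{i,n}=\{x\in Z_i\mid x\in E_n,\ x+z_i\notin E_n\}\,.$$
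For $n$ large we have $|(E_n\cap B_i)\triangle B_i^-|\leq2\eps^2r_i^d$ for
every $i$, and so
$$\frac{|X_{i,n}|}{|z_i|}\geq\frac{|Z_i|-2\eps^2r_i^d}{\eps r_i}
\geq(1-C\eps)\,\omega r_i^{d-1}\,,$$
where $C$ depends only on $d$. The measure $\nu_{X_{i,n},z_i}$ is carried by
$S_n\cap B_i$, and the balls are at positive distances from one another. By
(\ref{eqproj}), the sum over $i$ of these measures satisfies (\ref{eqdens})
with a constant $K$ independent of $n$. Inequality (\ref{eqmass}) gives
$$\liminf_n\frac{\gamma\,\I_{\alpha_n}}{\delta_n}\geq
(1-C\eps)(\Per(E)-\eps)\,.$$
We let $\eps\to0$ and we combine the result with (\ref{equpper}):
$$\Per_*\leq\Per(E)\leq\liminf_n\frac{\gamma\,\I_{\alpha_n}}{\delta_n}
\leq\limsup_n\frac{\gamma\,\I_{\alpha_n}}{\delta_n}\leq\Per_*\,.$$
Thus $\Per(E)=\Per_*$, and $\I_{\alpha_n}/\delta_n$ tends to $\Per_*/\gamma$
along our subsequence. The sequence $(\alpha_n)$ was arbitrary, so Theorem
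\ref{thminterp} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
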